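\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{{\mathsf d}}

\begin{document}

\title[Massive semilinear waves on Schwarzschild]
{Global existence for massive semilinear waves\\ on Schwarzschild black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that small solutions of the Klein--Gordon equation $\Box u-u=F(u)$ on a Schwarzschild black hole exist globally and remain uniformly small, for every smooth $F(u)=O(u^3)$. No sign or growth condition is placed on $F$, so energy-supercritical powers are included. The data need no symmetry and no weights. Massive waves are stably trapped on this background, the usual localized energy estimates fail, and the proof does not use decay of the solution. It rests on a high frequency $L^2$ estimate whose weights are supplied by the energy flux of the solution, and on an estimate which prevents waves emitted in the distant past from concentrating.
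\end{abstract}

\maketitle

\section{Introduction}

This article concerns the small data problem for massive semilinear waves outside a black hole. We show that the stable orbits of massive particles do not obstruct global existence, however supercritical the nonlinearity may be.

The problem is
\begin{equation}\label{nlkg}
\Box_Su-u=F(u),\qquad u|_{\tv=0}=u_0,\qquad \pa_\tv u|_{\tv=0}=u_1 .
\end{equation}
Here $\Box_S$ is the wave operator of the Schwarzschild metric of arbitrary mass $M>0$, and the mass of the field has been scaled to $1$. The time function $\tv$, whose level sets cross the event horizon, is described in the next section. We allow $u$ to take values in $\R^n$ and assume
\begin{equation}\label{key}
F=\nabla G,\qquad G\in C^\infty(\R^n),\qquad G(u)=O(|u|^4)\ \text{ as }u\to0 .
\end{equation}
For a real field this says only that $F$ is smooth and $F(u)=O(u^3)$. Examples are $\pm u^p$ for every integer $p\ge3$, $\pm(\sinh u-u)$, and $\pm|u|^{2j}u$ for a complex field.

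On Minkowski space, small data theories for wave and Klein--Gordon equations go back to \cite{John79}, \cite{St81}, \cite{Kl85} and \cite{Sh85}. For \emph{massless} fields on black holes, Lindblad, Metcalfe, Sogge, Tohaneanu and Wang \cite{LMSTW} proved global existence for all powers $p>1+\sqrt2$ on Schwarzschild and slowly rotating Kerr backgrounds; see \cite{MW} and \cite{Hi} for later developments. Their argument takes a localized energy estimate as its input, and such an estimate is available because trapped light rays are unstable.

Massive particles, on the other hand, have stable bound orbits at arbitrarily large radii. The consequences for the linear equation were determined in \cite{PSV} and \cite{SV}. Compactly supported data give local decay at a rate near $t^{-5/6}$, which is not integrable. By \cite[Theorem 1.4]{SV}, the inhomogeneous localized energy estimate fails even if any finite number of derivatives and powers of $r$ is lost, and uniform decay is at best logarithmic for data in polynomially weighted Sobolev spaces. Stable trapping of light rays has been proposed as a cause of nonlinear instability \cite{Keir}. It produces turbulent growth of higher norms in the numerical study \cite{BCPS} and in the theorem of \cite{KM} on Schwarzschild--AdS.

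The study of \eqref{nlkg} was begun by Bachelot and Nicolas \cite{BN93}, \cite{Ni95}, \cite{Ni02}, who obtained global solutions of the defocusing cubic equation. There the energy controls the local theory. It does so as well for small data when $F$ grows at most like $|u|^5$, and for spherically symmetric solutions. To our knowledge, no global result was known when the energy is supercritical. We prove the following.

\begin{thm}\label{meta}
Let $F$ satisfy \eqref{key}. If $(u_0,u_1)$ is sufficiently small in $H^3\times H^2$, then \eqref{nlkg} has a global solution, and this solution is uniformly small up to and across the event horizon.
\end{thm}

The precise statement is Theorem \ref{main}. It also shows that, for smooth data, every derivative of the solution is bounded for all time away from the horizon. The theorem has no unrestricted extension to rotating black holes: on every subextremal Kerr background with $a\ne0$ there are field masses for which the linear equation has exponentially growing solutions \cite{SR14}.

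We do not prove that the solution decays, and we do not treat quadratic or derivative nonlinearities. The existence proof uses a fixed finite number of derivatives of $F$. It therefore covers $\pm|u|^p$ for all sufficiently large real $p$, but we have not reached every non-integer $p>5$.

The proof is organized by frequency in time. Stable trapping occurs at frequencies below the mass, where the conserved energy controls every local norm. The difficulty is that this part of the solution may persist indefinitely, at unknown locations. It acts on the high frequencies both as a potential and as a source, and neither is known to be integrable in time.

For the potential, we use that the mass term bounds the integral of $|u|^2$ over every achronal hypersurface. In Section 3 we show that, against any bounded weight with this property, Duhamel's formula at frequency $\lambda$ gains almost $\lambda^{-1/6}$ on time intervals of any polynomial length $\lambda^A$. For the source, we show in Section 4 that waves emitted more than a suitable power of $\lambda$ earlier are negligible. Since their total energy is bounded, it suffices to test them against rough approximate solutions, and we avoid the caustics caused by gravitational lensing. In Section 5 the two estimates are iterated on longer and longer intervals.

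Several ingredients have well-known antecedents. Energy flux through cones was used for the flat Klein--Gordon equation in \cite{MS72}. The subdivision into short intervals in Section 3 follows \cite{BC} and \cite{Ta02}. The phase correction in Section 4 is Dollard's \cite{Do}, used on Schwarzschild in \cite{Ba94}. That the non-radiating part of a solution should be smooth is a theme of \cite{Tao}.

\subsection{Notation}
We write $a\lesssim b$ for $a\le Cb$, and $\la x\ra=(1+|x|^2)^{1/2}$. The letters $\lambda,\mu,\nu$ denote dyadic numbers, with $\lambda\ge2$. A bound by $\lambda^{a+}$ means a bound by $C_\eta\lambda^{a+\eta}$ for every $\eta>0$. Constants may depend on $M$, on $G$, and on fixed exponents such as $A\ge1$, $K$ and $N$. They never depend on the position of a time interval. The rotation vector fields are denoted by $\Omega$.

Fix an even $\varphi_0\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\varphi(\tau)=\varphi_0(\tau)-\varphi_0(2\tau)$. The Littlewood--Paley operators in time are
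\[
S_\lambda=\varphi(-i\pa_t/\lambda),\qquad S_{\le\nu}=\varphi_0(-i\pa_t/\nu).
\]

\section{The Schwarzschild metric and localized energy estimates}

Let $D=1-2M/r$, and let $s=r-3M+2M\log\frac{r-2M}{M}$ be the tortoise coordinate centered at the photon sphere. The exterior region is $\R_t\times\Sigma$, where $\Sigma=\R_s\times\mathbb S^2$, and
\[
g_S=D(-dt^2+h),\qquad h=ds^2+D^{-1}r^2d\omega^2 .
\]
The optical metric $h$ is complete, and $D\approx e^{s/2M}$ as $s\to-\infty$. Norms on $\Sigma$ are taken with respect to $dV=r^2\,ds\,d\omega$. We set
\[
P=-D(\Box_S-1)=\pa_t^2+\cH,\qquad
\|\sqrt\cH w\|_{L^2}^2=\int\bigl(|\nabla w|_h^2+D|w|^2\bigr)\,dV,
\]
and write $P^{-1}$ for the forward solution operator. On spherical harmonics of degree $\ell$, the operator $r\cH r^{-1}$ is
\[
\cH_\ell=-\pa_s^2+V,\quad V=\kappa^2V_0+V_1,\quad \kappa^2=\ell(\ell+1),\quad
V_0=\frac D{r^2},\quad V_1=D\Bigl(1+\frac{2M}{r^3}\Bigr).
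\]
The only critical point of $V_0$ is a nondegenerate maximum at $s=0$. In the coordinates $x=r\omega$ we have $dV=D^{-1}dx$ and, for $r\ge3M$,
\begin{equation}\label{cart}
\cH=-h^{ij}\pa_i\pa_j+b^j\pa_j+D,\qquad h^{ij}-\delta^{ij},\ D-1\in S^{-1},\qquad b^j\in S^{-2}.
\end{equation}
Here $a\in S^{j}$ means $|\pa^\alpha a|\lesssim r^{j-|\alpha|}$ for all $\alpha$.

As in \cite{MMTT} and \cite{LMSTW}, put $\tv=t+s-\vartheta(r)$. The function $\vartheta$ is smooth for $r>0$, satisfies $\vartheta\ge s$ for $r>2M$ with equality for $r\ge5M/2$, and obeys $\vartheta'>0$, $D\vartheta'<2$. In the coordinates $(\tv,r,\omega)$ the metric is smooth across $r=2M$ and the slices $\tv=const$ are space-like. On the exterior, $\pa_\tv=\pa_t$, and $t-\tv$ is a nonnegative function on $\Sigma$ which is $1$-Lipschitz for $h$. We solve \eqref{nlkg} in
\[
\M=\{\tv\ge0,\ r\ge r_e\},
\]
where $r_e<2M$ is fixed by the next lemma. Sobolev norms on the slices of $\M$ are the Euclidean ones in $x=r\omega$.

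\begin{lem}\label{red}
There are $r_e<2M<r_2$ with the following property. If $\psi$ is defined in $\M$, vanishes for $r\ge r_2$, and satisfies $|\Box_S\psi|\le2|\psi|+|g|$, then
\[
\sup_{\tv\ge0}\|\pa\psi(\tv)\|_{L^2_x}\lesssim\|\pa\psi(0)\|_{L^2_x}+\sup_{j\ge0}\|g\|_{L^2_{\tv,x}(j\le\tv\le j+1)} .
\]
\end{lem}

\begin{proof}
The red shift construction of Dafermos and Rodnianski (\cite{DR09}, \cite[Theorem 7.1]{DRnotes}) gives a stationary timelike vector field whose energy current has a bulk term at least $c|\pa\psi|^2$ in a fixed neighborhood of $r=2M$. The flux through the space-like surface $r=r_e$ has a favorable sign. Hence the corresponding energy $E\approx\|\pa\psi\|_{L^2_x}^2$ obeys
\[
E'+cE\lesssim\|\psi\|_{L^2_x}^2+\|g\|_{L^2_x}^2 .
\]
Since $\|\psi\|_{L^2_x}^2\lesssim(r_2-r_e)^2E$, the first term on the right is absorbed when $r_2-r_e$ is small. Integration finishes the proof.
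\end{proof}

Localized energy estimates survive at high frequency, with a logarithmic loss at the photon sphere. Bounds like the next one are known, see \cite{BZ} and \cite{MMTT}. We include a short proof of the form that we need.

\begin{lem}\label{top}
Let $w$ be real and smooth on $\R$, with $w(0)=0$, $w'\ge c>0$, and $w'$ bounded with all its derivatives. If $\kappa$ is large, $E$ is real, $|E|\lesssim\kappa^2$, and $\psi\in H^2$ is supported in $[-1,1]$, then
\[
\kappa\|\psi\|_{L^2}\lesssim\log\kappa\,\|g\|_{L^2},\qquad g=(-\pa_s^2-\kappa^2w^2-E)\psi .
\]
\end{lem}

\begin{proof}
Let $\dd=-i\pa_s$, $W'=w$ and $\psi_\pm=e^{\mp i\kappa W}\psi$. Then
\[
\bigl(\dd^2\pm\kappa(w\dd+\dd w)-E\bigr)\psi_\pm=e^{\mp i\kappa W}g .
\]
Choose a real even $b\in C_0^\infty(\R\setminus0)$ equal to $1$ for $1\le|\xi|\le2$, and $a\in C_0^\infty(\R)$ with $\xi a'=-b^2$. For $\mu\ge1$ the symbol calculus gives
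\[
i[w\dd+\dd w,a(\dd/\mu)]=2\,b(\dd/\mu)\,w'\,b(\dd/\mu)+O_{L^2\to L^2}(\mu^{-1}).
\]
Pairing the equation with $a(\dd/\mu)\psi_\pm$ and taking imaginary parts, we get
\[
\|b(\dd/\mu)\psi_\pm\|^2\lesssim\kappa^{-1}\|g\|\|\psi\|+\mu^{-1}\|\psi\|^2 .
\]
We sum over $\mu_0\le\mu\le\kappa^2$, and use $\|\psi_\pm'\|\lesssim\kappa\|\psi\|+\kappa^{-1}\|g\|$ at higher frequencies. For $\psi_\pm^\sharp=1_{|\dd|\ge\mu_0}\psi_\pm$ this yields
\[
\|\psi^\sharp_\pm\|^2\lesssim\kappa^{-1}\log\kappa\,\|g\|\|\psi\|+(\mu_0^{-1}+\kappa^{-2})\|\psi\|^2+\kappa^{-6}\|g\|^2 .
\]
Next, $\|\psi\|^2=\int_{-1}^1e^{2i\kappa W}\psi_+\overline{\psi_-}\,ds$. By van der Corput's lemma, the product of the two low frequency parts contributes $O(\mu_0\kappa^{-1/2})\|\psi\|^2$. Thus $\|\psi\|\lesssim\|\psi_+^\sharp\|+\|\psi_-^\sharp\|$ when $\kappa\gg\mu_0^2$. The lemma follows on fixing $\mu_0$ large.
\end{proof}

\begin{lem}\label{res}
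Let $1/2<\sigma\le1$. For real $\tau$ with $|\tau|$ large, all $\ell$, and all compactly supported $\psi\in H^2(\R)$,
\[
|\tau|\,\|\la s\ra^{-\sigma}\psi\|_{L^2}\lesssim\log|\tau|\,\|\la s\ra^{\sigma}g\|_{L^2},\qquad g=(\cH_\ell-\tau^2)\psi .
\]
\end{lem}

\begin{proof}
Put $f=\int_0^s\la y\ra^{-2\sigma}dy$ and $q=s^2\la s\ra^{-2-2\sigma}$. Integration by parts gives
\begin{align*}
\operatorname{Re}\la g,2f\psi'+f'\psi\ra&=\int2f'|\psi'|^2-fV'|\psi|^2-\tfrac12f'''|\psi|^2,\\
\operatorname{Re}\la g,q\psi\ra&=\int q|\psi'|^2+q(V-\tau^2)|\psi|^2-\tfrac12q''|\psi|^2 .
\end{align*}
We have $-fV_0'\gtrsim qV_0$, while $V_1$ is bounded and $|V_1'|\lesssim\la s\ra^{-2}$. Subtracting a small multiple of the second identity from the first, we find
\[
\|\la s\ra^{-\sigma}\psi'\|+|\tau|\|q^{1/2}\psi\|\lesssim Y:=\|\la s\ra^\sigma g\|+\|\la s\ra^{-\sigma}\psi\| .
\]
Let $\beta\in C_0^\infty(-1,1)$ equal $1$ near $0$. Then $g_1=(-\pa_s^2+\kappa^2V_0-\tau^2)(\beta\psi)$ has norm $O(Y)$. If $\kappa\ll|\tau|$ or $\kappa\gg|\tau|$, pairing $g_1$ with $\beta\psi$ gives $|\tau|\|\beta\psi\|\lesssim Y$. If $\kappa\approx|\tau|$, we write $V_0(0)-V_0=w^2$ on $[-1,1]$, and Lemma \ref{top} gives $|\tau|\|\beta\psi\|\lesssim Y\log|\tau|$. In all cases $|\tau|\|\la s\ra^{-\sigma}\psi\|\lesssim Y\log|\tau|$, and the second term of $Y$ is absorbed.
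\end{proof}

Let $\Pi_\lambda=1_{[\lambda/8,8\lambda]}(\sqrt\cH)$.

\begin{coro}\label{le}
If $I$ is an interval with $|I|\le\lambda^A$, then
\[
\|\la s\ra^{-1/2}e^{\pm it\sqrt\cH}\Pi_\lambda f\|_{L^2(I\times\Sigma)}\lesssim\lambda^{0+}\|f\|_{L^2}.
\]
\end{coro}

\begin{proof}
We may assume that $\lambda$ is large, $\|f\|=1$, and $I=[0,T]$ with $T=\lambda^A$. Call the solution $w$. The region $|s|\ge T$ contributes $O(1)$. Let $\theta$ be a Schwartz function with Fourier support in $[-1,1]$ and $|\theta|\ge1$ on $[0,1]$. Then $W=\theta(t/T)\varphi_0(s/T)w$ has time frequencies $|\tau|\approx\lambda$, and energy conservation gives $\|\la s\ra^\sigma PW\|_{L^2}\lesssim\lambda T^{\sigma-1/2}$. By Plancherel's theorem and Lemma \ref{res}, $\|\la s\ra^{-1/2}W\|_{L^2}\lesssim T^{2\sigma-1}\log\lambda$. Take $\sigma$ close to $1/2$.
\end{proof}

\section{Weighted $L^2$ estimates}

We call a measurable function $\rho$ on $\R\times\Sigma$ an \emph{admissible weight} if $0\le\rho\le D$ and
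\begin{equation}\label{adm}
\iint_{a\le t-\phi(x)\le b}\rho\,dV\,dt\le b-a
\end{equation}
for all $a<b$ and all functions $\phi$ on $\Sigma$ that are $1$-Lipschitz for $h$. This class is invariant under time translations. Its members need not decay in $r$ or in $t$.

\subsection{An estimate on Minkowski space}

\begin{lem}\label{flat}
Let $1/2\le m\le1$. Suppose that $0\le\rho\le1$ on $\R^{1+3}$, that $\rho$ is supported in a time interval of length $O(\lambda^A)$, and that
\begin{equation}\label{slab}
\iint_{||t-t_0|-|y-y_0||\le\delta}\rho\,dy\,dt\lesssim\delta+\lambda^{-1}
\end{equation}
whenever $\delta>0$ and $\rho(t_0,y_0)\ne0$. Then for $W\in C_0^\infty(\R^{1+3})$,
\[
\|\rho^{1/2}\pa_tW\|_{L^2}\lesssim\lambda^{\frac14+}\|\la\nabla/\lambda\ra(\pa_t^2-\Delta+m^2)W\|_{L^1L^2}.
\]
\end{lem}

\begin{proof}
Let $U(t)=e^{it\sqrt{m^2-\Delta}}$, and let $P_\mu$, $\mu\ge1$, be a radial inhomogeneous Littlewood--Paley decomposition in $y$. For $|t|\ge1$, the kernel of $U(t)P_\mu^2$ satisfies
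\begin{equation}\label{kernel}
|K_\mu(t,y)|\lesssim\frac{\mu^2}{|t|}\Bigl\la\frac{|t|-|y|}{\delta_t}\Bigr\ra^{-2},\qquad\delta_t=\frac1\mu+\frac{|t|}{\mu^2}.
\end{equation}
For bounded $\mu$ this follows from the usual $|t|^{-3/2}$ bound and from rapid decay in $|y|\ge2|t|$. Let $\mu$ be large. If $|y|\le|t|/2$, the phase is nonstationary and $|K_\mu|\lesssim|t|^{-3}$, which suffices. If $|y|\ge|t|/2$, polar coordinates express $K_\mu$ as a combination of the integrals
\[
|y|^{-1}\int e^{i\xi(t\pm|y|)}a(\xi)\,d\xi,\qquad a(\xi)=e^{it(\sqrt{\xi^2+m^2}-\xi)}\,\xi\,\varphi(\xi/\mu)^2,\quad\xi>0 .
\]
Since $|\pa^ja|\lesssim\mu\,\delta_t^j$, integration by parts gives \eqref{kernel}.

Consider the operator with kernel $\rho^{1/2}(t,y)K_\mu(t-t',y-y')\rho^{1/2}(t',y')$. The part where $|t-t'|\le T_0$ has norm $O(T_0)$, because $U$ is unitary. By Schur's test with the test function $\rho^{1/2}$, \eqref{slab} and \eqref{kernel}, the part where $|t-t'|\approx2^j\ge1$ has norm
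\[
\lesssim\frac{\mu^2}{2^j}\Bigl(\frac1\mu+\frac{2^j}{\mu^2}+\frac1\lambda\Bigr).
\]
We choose $T_0=\lambda^{1/2}\la\mu/\lambda\ra$ and sum over $T_0\lesssim2^j\lesssim\lambda^A$. The total norm is $O(\lambda^{1/2}\la\mu/\lambda\ra)$, so by $TT^*$,
\[
\|\rho^{1/2}U(\pm t)P_\mu f\|_{L^2}\lesssim\lambda^{1/4}\la\mu/\lambda\ra^{1/2}\|f\|_{L^2}.
\]
Summing in $\mu$ gives $\|\rho^{1/2}U(\pm t)f\|_{L^2}\lesssim\lambda^{\frac14+}\|\la\nabla/\lambda\ra f\|_{L^2}$. Duhamel's formula and Minkowski's inequality complete the proof.
\end{proof}

\subsection{Estimates on the black hole}

\begin{thm}\label{hom}
If $\rho$ is admissible and $|I|\le\lambda^A$, then
\[
\|\rho^{1/2}e^{\pm it\sqrt\cH}\Pi_\lambda f\|_{L^2(I\times\Sigma)}\lesssim\lambda^{\frac5{12}+}\|f\|_{L^2}.
\]
\end{thm}

\begin{proof}
Again let $\lambda$ be large and $|I|=T=\lambda^A$. Write the solution as $\pa_tw$, where $w=\mp i\cH^{-1/2}e^{\pm it\sqrt\cH}\Pi_\lambda f$. Where $r\lesssim\lambda^{1/2}$ we have $\rho\le D\lesssim\lambda^{1/2}\la s\ra^{-1}$, and Corollary \ref{le} gives a better bound than is claimed.

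For dyadic $R\ge\lambda^{1/2}$ set
\[
L=\min(R\lambda^{-1/3},T)\ge1 .
\]
Cover $I\times\{R\le r\le2R\}$ by cylinders $Q$ of height and radius $L$ whose doubles $2Q$ have bounded overlap. Let $x_0$ be the spatial center of $Q$. Choose coordinates $y$, given by a quadratic polynomial in $x-x_0$, such that $y(x_0)=0$, and $h_{ij}=\delta_{ij}$, $\pa h_{ij}=0$ at $y=0$. By \eqref{cart} the quadratic coefficients are $O(R^{-2})$, and $\pa^2_yh=O(R^{-3})$ for $|y|\ll R$. Since $L^3R^{-3}\le\lambda^{-1}$, on $2Q$ we have
\begin{equation}\label{freeze}
\cH=-\Delta_y+m^2+\sum_{|\alpha|\le2}e_\alpha\pa_y^\alpha,\qquad
|e_\alpha|+|\nabla e_\alpha|\lesssim L^{-1}\lambda^{1-|\alpha|},
\end{equation}
where $m^2=D(x_0)$. For the same reason, the $h$-distance between points of $Q$ is $|y-y'|+O(\lambda^{-1})$. Taking $\phi$ in \eqref{adm} to be plus or minus the $h$-distance to a point, we see that $1_Q\rho$ satisfies \eqref{slab}.

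Apply Lemma \ref{flat} to $W=\beta w$, where $\beta$ is a cutoff at scale $L$ which equals $1$ on $Q$ and is supported in $2Q$. By \eqref{freeze} and the Cauchy--Schwarz inequality in time,
\[
\iint_Q\rho|\pa_tw|^2\lesssim\lambda^{\frac12+}L^{-1}\iint_{2Q}|w|_\lambda^2,\qquad
|w|_\lambda=\sum_{j\le1,\ |\alpha|\le3}\lambda^{1-j-|\alpha|}|\pa_t^j\nabla_x^\alpha w| .
\]
The sum of the right sides over all $Q$ and $R$ is bounded by
\[
\lambda^{\frac12+}\int_{I'}\int_{r\gtrsim\lambda^{1/2}}\Bigl(\frac{\lambda^{1/3}}r+\frac1T\Bigr)|w|_\lambda^2\,dV\,dt,\qquad|I'|\lesssim T .
\]
By elliptic regularity on unit balls, $|w|_\lambda$ may be replaced here by the functions $\lambda^{1-j-2i}\pa_t^j\cH^iw$ with $j\le1$, $i\le2$. Each of these is a half wave in the range of $\Pi_\lambda$ with norm $O(\|f\|)$. Corollary \ref{le} now gives the bound $\lambda^{\frac56+}\|f\|^2$.
\end{proof}

What matters is that $5/12<1/2$, so that the inhomogeneous estimate has a gain.

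\begin{coro}\label{inh}
Let $\rho,\rho_1$ be admissible and $|I|,|J|\le\lambda^A$. For $g$ supported in $t\ge0$,
\begin{align}
\|\rho^{1/2}S_\lambda P^{-1}g\|_{L^2(I\times\Sigma)}&\lesssim\lambda^{-\frac7{12}+}\|g\|_{L^1L^2},\label{inh1}\\
\|\rho^{1/2}S_\lambda P^{-1}(1_J\rho_1^{1/2}g)\|_{L^2(I\times\Sigma)}&\lesssim\lambda^{-\frac16+}\|g\|_{L^2L^2}.\label{inh2}
\end{align}
The same holds if $\varphi$ is replaced by any smooth function supported in $1/2\le|\tau|\le2$.
\end{coro}

\begin{proof}
On the range of $1-\Pi_\lambda$, the operator $S_\lambda P^{-1}$ is the Fourier multiplier $\varphi(\tau/\lambda)(\cH-\tau^2)^{-1}$. Its kernel in $t$ has operator norm $O(\lambda^{-1}\la\lambda t\ra^{-2})$, which gives both bounds since $\rho,\rho_1\le1$.

On the range of $\Pi_\lambda$ we may discard $S_\lambda$, because it is an average of time translations and these preserve admissibility. The kernel of $\Pi_\lambda P^{-1}$ is
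\[
1_{t'<t}\,\cH^{-1/2}\sin((t-t')\sqrt\cH)\,\Pi_\lambda .
\]
Thus \eqref{inh1} follows from Theorem \ref{hom} and Minkowski's inequality. For \eqref{inh2} we decompose $\{t'<t\}$, as in \cite{CK}, into dyadic Whitney squares of side at least $1$ and a set within distance $O(1)$ of the diagonal. The latter contributes $O(\lambda^{-1})$. By Theorem \ref{hom} and its dual, the intersection of a square with $I\times J$ contributes $\lambda^{-1+\frac56+}$. Squares of a given size have projections with bounded overlap, so their union obeys the same bound. Only $O(\log\lambda)$ sizes meet $I\times J$.
\end{proof}

\section{Waves from the distant past}

The aim of this section is the following estimate. Its constants do not depend on how long the source has been acting.

\begin{thm}\label{old}
Let $g\in L^\infty L^2$ be supported in $0\le t\le t_1$, and suppose that $w=P^{-1}g$ satisfies
\begin{equation}\label{oldhyp}
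\sup_t\Bigl(\|\pa_tw\|_{L^2}+\|\sqrt\cH w\|_{L^2}+\|D^{-1/4}g\|_{L^1}\Bigr)\le1 .
\end{equation}
Let $\rho$ be admissible and $|I|\le\lambda^A$. If $I\subset[t_1+1,\infty)$, then
\begin{equation}\label{old1}
\|\rho^{1/2}S_\lambda w\|_{L^2(I\times\Sigma)}\lesssim\lambda^{-\frac7{12}+}.
\end{equation}
Moreover, for every $K$ there is $A'=A'(A,K)$ such that, if $I\subset[t_1+\lambda^{A'},\infty)$, then
\begin{equation}\label{old2}
\|\rho^{1/2}S_\lambda w\|_{L^2(I\times\Sigma)}\lesssim\lambda^{-K}.
\end{equation}
\end{thm}

We shall test $w$ against backward waves that decay integrably in time. Any polynomial loss in $\lambda$ is acceptable. In this section $C$ denotes an exponent which may change from line to line.

\subsection{Test functions at polynomial distance}

\begin{lem}\label{near}
Fix $B$. Let $\lambda$ be large, let $\ell\le\lambda^B$, and let $f$ be real and supported in $|s|\le\lambda^B$, with $\|f\|_{L^2(\R)}=1$. Then
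\[
\chi(t)=\cH_\ell^{-1/2}\sin(t\sqrt{\cH_\ell})\,\varphi(\sqrt{\cH_\ell}/\lambda)f
\]
satisfies $D^{1/4}r^{-1}|\chi(t,s)|\lesssim\lambda^Ct^{-5/4}$ for $t\ge1$, where $C=C(B)$.
\end{lem}

\begin{proof}
Let $\lambda/2\le\tau\le2\lambda$ and $k=\sqrt{\tau^2-1}$. We first construct outgoing solutions $e_+=e^{iks}b_+$ and $e_-=e^{-i\tau s}b_-$ of $\cH_\ell e=\tau^2e$ on $\pm s\ge s_0$, where $s_0>\lambda^B$ is a sufficiently large power of $\lambda$.

The equation for $b_+$ is $b''+2ikb'+Ub=0$. Here $U=1-V$ is a polynomial in $1/r$ with leading term $2M/r$, and $|U|\lesssim1/s$ for $s\ge s_0$, uniformly in $\ell$. There are polynomials $c_j$ in $\kappa^2$ and $1/k$ such that
\[
b_0=r^{iM/k}(1+c_1r^{-1}+c_2r^{-2}+c_3r^{-3})
\]
solves this equation up to an error $E$ which is $r^{iM/k-5}$ times a polynomial in $1/r$. In particular $|\pa_\tau^jE|\lesssim\lambda^Cs^{-4}$ for $j\le2$. We set $b_+=b_0+b_1$, where
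\[
b_1(s)=-\int_s^\infty\frac{e^{2ik(y-s)}-1}{2ik}\,(Ub_1+E)(y)\,dy .
\]
The operator acting on $b_1$ has norm $O(1/k)$ on each of the spaces $s^{-i}L^\infty$, $i=1,2,3$. A $\tau$ derivative of its kernel costs one power of $y$. Solving the equation and its first two $\tau$ derivatives, we obtain $|\pa_\tau^jb_1|+|\pa_\tau^jb_1'|\lesssim\lambda^Cs^{j-3}$ for $j\le2$. At the other end $V=O(\la\kappa\ra^2e^{s/2M})$, and the same construction works with $b_0=1$. Therefore
\begin{equation}\label{jost}
|\pa_\tau^jb_\pm|+|\pa_\tau^jb_\pm'|\lesssim\lambda^C\log^2(2+|s|),\qquad j\le2,
\end{equation}
and $|b_\pm|\to1$, $b'_\pm\to0$ as $s\to\pm\infty$.

Let $\beta_\pm$ be cutoffs to $\pm s\ge s_0$ that equal $1$ for $\pm s\ge s_0+1$. Suppose that
\[
(\cH_\ell-\tau^2)\psi=f_1,\qquad\psi=\psi_0+a_+\beta_+e_++a_-\beta_-e_-,
\]
where $a_\pm$ are constants and $\psi_0,f_1$ are supported in $|s|\le s_0+1$. Equivalently,
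\begin{equation}\label{triple}
(\cH_\ell-\tau^2)\psi_0+\sum_\pm a_\pm[\cH_\ell,\beta_\pm]e_\pm=f_1 .
\end{equation}
Lemma \ref{res} gives $\|\psi_0\|\lesssim\lambda^C(\|f_1\|+|a_+|+|a_-|)$. Integration by parts gives $k|a_+|^2+\tau|a_-|^2=-\operatorname{Im}\la f_1,\psi\ra$. Together these imply
\begin{equation}\label{poly}
\|\psi_0\|+|a_+|+|a_-|\lesssim\lambda^C\|f_1\| .
\end{equation}
In particular the Wronskian of $e_+$ and $e_-$ does not vanish. Hence $\psi_\tau=(\cH_\ell-\tau^2-i0)^{-1}f$ has the above form and is $C^2$ in $\tau$. Differentiating \eqref{triple} once or twice in $\tau$ produces an equation of the same type with a polynomially bounded right side. So \eqref{poly} also bounds these derivatives of $\psi_0$ and $a_\pm$, and the equation converts the $L^2$ bounds into pointwise ones. With \eqref{jost}, we get for $j\le2$
\[
|\pa_\tau^j(e^{-iks}\psi_\tau)|\lesssim\lambda^C\log^2(2+s)\quad(s\ge0),\qquad
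|\pa_\tau^j\psi_\tau|\lesssim\lambda^C\la s\ra^3\quad(s\le0).
\]

By Stone's formula,
\[
\chi(t)=\frac2\pi\int_0^\infty\sin(t\tau)\,\varphi(\tau/\lambda)\operatorname{Im}\psi_\tau\,d\tau .
\]
For $s\le0$, two integrations by parts give $|\chi|\lesssim\lambda^C\la s\ra^3t^{-2}$, and $D^{1/4}\la s\ra^3$ is bounded. For $s\ge0$ the relevant phases are $ks\pm t\tau$. If $s\le t/4$ they are nonstationary, and $|\chi|\lesssim\lambda^Ct^{-2}\log^2(2+s)$. If $s\ge t/4$ we use $\pa_\tau^2k=-k^{-3}$ and van der Corput's lemma, which gives $|\chi|\lesssim\lambda^Cs^{-1/2}\log^2(2+s)$. Since $r\approx\la s\ra$ for $s\ge0$, the lemma follows.
\end{proof}

\subsection{Test functions near infinity}

Far from the black hole we discard the few directions that point toward it, and construct only an approximate solution. Fix a real radial $\phi\in C_0^\infty(|x|<1)$ with integral $1$, and let $\phi_\delta=\delta^{-3}\phi(\cdot/\delta)$ for $0<\delta\le1$.

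\begin{lem}\label{far}
Let $\Lambda$ be large and $d=|x_0|\ge\Lambda^3$. There is a real function $\chi(t,x)$, Schwartz in $x$ and supported in $r\ge3M$, such that $\chi(0)=0$ and
\begin{gather*}
\|\pa_t\chi(0)-\phi_\delta(\cdot-x_0)\|_{L^2}\lesssim\delta^{-5/2}\Lambda^{-1}+\Lambda^Cd^{-1},\\
\|P\chi\|_{L^1L^2}\lesssim\Lambda^Cd^{-1},\qquad\|\chi(t)\|_{L^\infty}\lesssim\Lambda^C|t|^{-5/4}\quad(|t|\ge1).
\end{gather*}
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of $\xi$ with $\Lambda^{-1}\le|\xi|\le\Lambda$ that make an angle at least $\Lambda^{-1}$ with both $x_0$ and $-x_0$. Cutting off $\widehat{\phi_\delta}/\la\xi\ra$ smoothly, we find a real even $a\in C_0^\infty(\Gamma)$ with $|\pa^\alpha a|\lesssim\Lambda^{2|\alpha|}$ and
\[
\Bigl\|\int e^{ix\cdot\xi}\la\xi\ra a(\xi)\,d\xi-\phi_\delta\Bigr\|_{L^2(\R^3)}\lesssim\delta^{-5/2}\Lambda^{-1}.
\]
For $\xi\in\Gamma$, the free ray $z=z(t,\xi)=x_0+t\xi/\la\xi\ra$ satisfies
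\[
|z|\ge4R(t),\qquad R(t):=c\Lambda^{-2}\sqrt{d^2+t^2},
\]
for a small absolute $c>0$. In the notation of \eqref{cart}, let $q(x,\xi)=h^{ij}\xi_i\xi_j+D-\la\xi\ra^2$. This is a polynomial in $\xi$ with coefficients in $S^{-1}$. Define
\[
\Theta(t,\xi)=\int_0^t\frac{q(z(t',\xi),\xi)}{2\la\xi\ra}\,dt',\qquad
\chi_0=\int e^{i(x-x_0)\cdot\xi-it\la\xi\ra}\,e^{-i\Theta}a\,d\xi .
\]
We take $\chi=-\beta\operatorname{Im}\chi_0$, where $\beta=1-\varphi_0(|x|/R(t))$.

Write $\mathcal O(b)$ for a quantity bounded by a constant times $b\,\Lambda^C\log^C(2+|t|/d)$. Since $|t|/R\lesssim\Lambda^2$, we have $\Theta=\mathcal O(1)$, $\Theta_t=\mathcal O(R^{-1})$ and $\Theta_{tt}=\mathcal O(R^{-2})$, and the same holds for any fixed number of $\xi$ derivatives. At each fixed $t$, the flat dispersive estimate, applied to the function with Fourier transform $e^{-i\Theta}a$, gives $\chi_0=\mathcal O(|t|^{-3/2})$. This proves the pointwise bound.

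The $\xi$ gradient of the free phase is $x-z$, which has length at least $2R$ when $|x|\le2R$. Integration by parts shows that $\chi_0$ and its first derivatives are $\mathcal O(R^{-4})$ there. Hence $\|[P,\beta]\chi_0\|_{L^2}=\mathcal O(R^{-2})$. The claims at $t=0$ follow as well, because $\chi_0(0)$ is real and $\Theta_t(0)=\mathcal O(d^{-1})$.

It remains to consider $\beta P\chi_0$. It is obtained by inserting the factor
\[
\beta\,\bigl[q(x,\xi)-q(z,\xi)-\Theta_t^2-i\Theta_{tt}+ib^j(x)\xi_j\bigr]
\]
into the integral. Here we may replace $q$ by $\tilde q=(1-\varphi_0(2|x|/R))q$, and write
\[
\tilde q(x,\xi)-\tilde q(z,\xi)=(x-z)\cdot\int_0^1\nabla_x\tilde q\bigl(z+\theta(x-z),\xi\bigr)\,d\theta .
\]
One integration by parts in $\xi$ removes the factor $x-z$. The whole amplitude is then $\mathcal O(R^{-2})$, together with any fixed number of its $x$ and $\xi$ derivatives, and it is supported in $|\xi|\le\Lambda$. The Calder\'on--Vaillancourt theorem gives $\|\beta P\chi_0(t)\|_{L^2}=\mathcal O(R^{-2})$. The integral of this in $t$ is $O(\Lambda^Cd^{-1})$.
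\end{proof}

\subsection{Proof of Theorem \ref{old}}

Let $\tilde w$ be the solution of $P\tilde w=0$ that equals $w$ for $t\ge t_1$. Then $S_\lambda\tilde w=\varphi(\sqrt\cH/\lambda)\tilde w$ and $\|(w-\tilde w)(t)\|_{L^2}\lesssim(t_1-t)_+$. So, with $w_\lambda=\varphi(\sqrt\cH/\lambda)w$,
\begin{equation}\label{compare}
\|S_\lambda w(t)-w_\lambda(t)\|_{L^2}\lesssim\lambda^{-N}\qquad\text{for $t\ge t_1+1$ and every $N$}.
\end{equation}
Now \eqref{old1} follows from Theorem \ref{hom}.

For \eqref{old2} we may assume that $\lambda$ is large. Recall that $\rho\le D$, and that $\iint_{I\times\Sigma}\rho\le|I|$ by \eqref{adm}. It is therefore enough to find, for each $K$, exponents $B$ and $A'$ such that
\begin{equation}\label{goal}
\|w_\lambda(t)\|_{L^\infty(r\ge\lambda^B)}+\|D^{1/2}w_\lambda(t)\|_{L^2(r\le\lambda^B)}\lesssim\lambda^{-K},\qquad t\ge t_1+\lambda^{A'}.
\end{equation}

Let $|x_0|\ge\lambda^B$. We apply Green's identity on $[0,t]$ to $w$ and $\chi(\cdot-t)$, with $\chi$ from Lemma \ref{far}. By \eqref{oldhyp}, $\|w\|_{L^2(r\ge3M)}\lesssim1$ at all times, and so
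\[
|\la w(t),\phi_\delta(\cdot-x_0)\ra|\lesssim\delta^{-5/2}\Lambda^{-1}+\Lambda^C\lambda^{-B}+\Lambda^C(t-t_1)^{-1/4}.
\]
Take $\delta=\lambda^{-2K-2}$ and $\Lambda=\delta^{-5/2}\lambda^K$. Then choose $B$ and $A'$ so large that the right side is $O(\lambda^{-K})$ for $t\ge t_1+\lambda^{A'}/2$. The left side is $O(\delta^{-3/2})$ at all times. Applying $S_\lambda$ and using \eqref{compare}, we obtain $|\la w_\lambda(t),\phi_\delta(\cdot-x_0)\ra|\lesssim\lambda^{-K}$ for $t\ge t_1+\lambda^{A'}$. Near $x_0$, the function $D^{-1}w_\lambda$ has norm $O(\lambda)$ in $H^2\subset C^{1/2}$. Its value at $x_0$ thus differs from this average by $O(\lambda\delta^{1/2})$, and the first term in \eqref{goal} is controlled.

We turn to the second term. The set where $D\le\lambda^{-2K}$ contributes $O(\lambda^{-K})$, since $\|w_\lambda\|_{L^2}\lesssim1$. So do the spherical harmonics with $\ell\ge\lambda^{B+K}$, since $\|D^{1/2}r^{-1}\Omega w_\lambda\|_{L^2}\lesssim1$. There remain polynomially many real normalized harmonics $Y$, on a set where $|s|\le\lambda^{B+1}$. For $f$ and $\chi$ as in Lemma \ref{near}, Duhamel's formula and \eqref{oldhyp} give
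\[
|\la w_\lambda(t),r^{-1}fY\ra|=\Bigl|\int_0^{t_1}\la g(t'),r^{-1}\chi(t-t')Y\ra\,dt'\Bigr|\lesssim\lambda^C(t-t_1)^{-1/4}.
\]
We take the supremum over $f$, sum over $Y$, and enlarge $A'$. This proves \eqref{goal}. \qed

\section{Global existence on the Schwarzschild background}

The following is the full form of Theorem \ref{meta}.

\begin{thm}\label{main}
Let $M>0$ and let $F$ satisfy \eqref{key}. There are $\ep_0,C>0$ such that, if
\[
\|u_0\|_{H^3}+\|u_1\|_{H^2}=\ep\le\ep_0,
\]
then \eqref{nlkg} has a unique solution in $\M$ with $(u,\pa_\tv u)\in C([0,\infty);H^3\times H^2)$, and
\[
\|u\|_{L^\infty(\M)}\le C\ep .
\]
If in addition $u_0,u_1\in H^k$ for every $k$, then every derivative $\pa_{\tv,x}^\alpha u$ is bounded on $\M\cap\{r\ge r_1\}$, for each $r_1>2M$.
\end{thm}

\subsection{Setting}

As the solution will be shown to be small, we may cut off $G$ outside a small neighborhood of the origin. Thus we assume $G\in C_0^\infty$ and
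\begin{equation}\label{trunc}
|G(u)|\le\delta_0|u|^2,\qquad|F'(u)|\le1,\qquad|F'(u)|\lesssim|u|^2,
\end{equation}
where $\delta_0\le1/4$ is a small constant depending on $M$. Let $0\le\zeta\le1$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $T_*\ge0$ put $\zeta_*=\zeta(T_*-\tv)$, and let $u=u^{T_*}$ solve
\begin{equation}\label{cut}
\Box_Su-u=\zeta_*F(u)
\end{equation}
with the given data. By standard energy estimates, $u$ exists globally and retains the Sobolev regularity of its data. Indeed, the $H^1$ and $H^2$ estimates use only that $F'$ is bounded, and they bound $u$ in $L^\infty$ on bounded intervals. On any fixed interval of $\tv$, the derivatives of $u$ of order at most $3$ are $O(\ep)$ in $L^2_x$, uniformly in $T_*$.

On the exterior, let $v=\zeta(\tv)u$, extended by zero to $\R\times\Sigma$. It vanishes for $t\le0$ and satisfies
\[
Pv=\cN+f,\qquad\cN=-D\zeta_*F(v).
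\]
Here $f=D\tilde f$, where
\[
\tilde f=-[\Box_S,\zeta(\tv)]u-\zeta_*\bigl(\zeta(\tv)F(u)-F(v)\bigr)
\]
is supported in $0\le\tv\le1$. On that strip $D\lesssim e^{-t/2M}$, and $D\,dV\,dt=dx\,d\tv$. By the Cauchy--Schwarz inequality in $t$, the quantity
\[
\ep_k=\ep+\sum_{j<k}\|\pa_t^jf\|_{L^1L^2}
\]
satisfies $\ep_3\lesssim\ep$. For $k\ge3$ it is bounded uniformly in $T_*$ if the data are in $H^k\times H^{k-1}$. All constants below are independent of $T_*$.

\begin{lem}\label{flux}
For all $a<b$ and all $1$-Lipschitz functions $\phi$ on $(\Sigma,h)$,
\begin{gather}
\sup_t\Bigl(\|\pa_tv\|_{L^2}+\|\sqrt\cH v\|_{L^2}+\|\cN\|_{L^2}+\|D^{-1/4}\cN\|_{L^1}\Bigr)\lesssim\ep,\label{energy}\\
\iint_{a\le t-\phi\le b}D|v|^2\,dV\,dt\lesssim\ep^2(b-a).\label{fluxest}
\end{gather}
\end{lem}

\begin{proof}
The density $e=\frac12(|\pa_tv|^2+|\nabla v|_h^2+D|v|^2)+D\zeta_*G(v)$ satisfies
\[
\pa_te=\operatorname{div}(\pa_tv\cdot\nabla v)+\sigma,\qquad\sigma=f\cdot\pa_tv+D(\pa_t\zeta_*)G(v),
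\]
with the divergence taken relative to $dV$. The number $Z=\|\sigma\|_{L^1(\R\times\Sigma)}$ is finite, as $\tv$ is bounded on the support of $\sigma$. We have $\int e\,dV\le Z$ at all times.

Multiply the identity by $\theta(t-\phi)$, where $\theta$ increases linearly from $0$ to $1$ on $[a,b]$ and is constant elsewhere. Since
\[
e+\pa_tv\cdot h(\nabla v,\nabla\phi)\ge\tfrac14D|v|^2,
\]
the left side of \eqref{fluxest} is at most $8Z(b-a)$. Using this with $\phi=t-\tv$ and $[a,b]=[T_*-1,T_*]$, we get $Z\lesssim\ep Z^{1/2}+\delta_0Z$. Hence $Z\lesssim\ep^2$.

It remains to bound $\cN$. The $L^2$ bound follows from $|\cN|\le D|v|$. So does the $L^1$ bound in $r\le3M$, where $D^{1/4}\in L^2$. In $r\ge3M$ we use $|\cN|\lesssim|v|^2$.
\end{proof}

\subsection{Main estimate}

For $T\ge1$ define
\[
X_\lambda(T)=\sup\|\rho^{1/2}S_\lambda v\|_{L^2(I\times\Sigma)},
\]
the supremum being over all admissible $\rho$ and all intervals $I$ of length $T$.

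\begin{lem}\label{mainest}
Suppose that $T_*=0$ or $\|u\|_{L^\infty(\M)}\le1$. Then for $k\ge3$, $\gamma<k-\frac5{12}$ and every $A$,
\begin{equation}\label{Xbound}
X_\lambda(\lambda^A)\lesssim\ep_k\lambda^{-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{inh1} to $\pa_t^{k-1}f$, we see that $P^{-1}f$ contributes $O(\ep_k\lambda^{\frac5{12}-k+})$. This settles the case $T_*=0$, in which $\cN=0$. Assume from now on that $|v|\le1$.

\emph{A recursive inequality:} Let $|I|=T$, and let $T'\ge T$ be bounded by a fixed power of $\lambda$. Put $t_1=\inf I-T'$. Choose a smooth partition $1=a_-(t)+a_0(t)+a_+(t)$ with uniformly bounded derivatives, as follows. The function $a_-$ passes from $1$ to $0$ on $[t_1-1,t_1]$. The function $a_+$ passes from $0$ to $1$ on $[\sup I+1,\sup I+2]$. Then $a_0$ is supported in an interval $J$ of length $5T'$. We estimate $S_\lambda P^{-1}$ of each of the three pieces of $\cN$.

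The function $P^{-1}(a_+\cN)$ vanishes for $t\le\sup I+1$, and later has $L^2$ norm $O(\ep(t-\sup I)^2)$. As the kernel of $S_\lambda$ decays rapidly, its contribution is $O(\ep\lambda^{-N})$ for every $N$.

The function $P^{-1}(a_-\cN)$ equals $v-P^{-1}f$ for $t\le t_1-1$, and solves the homogeneous equation for $t\ge t_1$. By \eqref{energy}, it satisfies \eqref{oldhyp} after division by $C\ep$. We denote the supremum of its contributions by $Y_\lambda(T,T')$; this is estimated by Theorem \ref{old}.

For the middle piece, fix a small $\eta>0$, take $\nu\approx\lambda^{1-\eta}$, and let $v^\flat=S_{\le\nu}v$. Write
\[
a_0\cN=-a_0D\zeta_*F(v^\flat)-a_0D\zeta_*\bigl(F(v)-F(v^\flat)\bigr)=g_1+g_2 .
\]
We have $\|\pa_t^jv^\flat\|_{L^\infty}\lesssim\nu^j$ and $\|D^{1/2}\pa_t^jv^\flat\|_{L^\infty L^2}\lesssim\ep\nu^j$. The chain rule gives $\|\pa_t^jg_1\|_{L^1L^2}\lesssim\ep T'\nu^j$ for all $j$. By \eqref{inh1}, $g_1$ contributes $O(\ep T'(\nu/\lambda)^j)$, which is $O(\ep\lambda^{-N})$ for large $j$.

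Next, $|v^\flat|^2$ is bounded by an average of time translates of $|v|^2$. Hence, by \eqref{fluxest} and $|v|\le1$,
\[
\rho_1=cD\bigl(|v|^2+|v^\flat|^2\bigr)
\]
is admissible for a fixed small $c>0$. By \eqref{trunc}, $|g_2|\lesssim1_J\rho_1\sum_{\mu>\nu}|S_\mu v|$, so \eqref{inh2} applies to $g_2$. Altogether,
\begin{equation}\label{rec}
X_\lambda(T)\lesssim\ep_k\lambda^{\frac5{12}-k+}+Y_\lambda(T,T')+\lambda^{-\frac16+}\sum_{\mu>\nu}X_\mu(5T').
\end{equation}
Note that $5T'$ is bounded by a fixed power of each $\mu>\nu$. We shall use \eqref{rec} finitely many times.

\emph{Removing the length of the interval:} We claim that for all integers $j\ge0$ and all $A$,
\begin{equation}\label{ind}
X_\lambda(T)\lesssim\ep_k\lambda^{-1/2}\bigl(1+T^{1/2}\lambda^{-j/8}\bigr),\qquad1\le T\le\lambda^A .
\end{equation}
For $j=0$ this holds because $\|S_\lambda v\|_{L^\infty L^2}\lesssim\ep\lambda^{-1}$. Assume it for some $j$, and take $T'=T$ in \eqref{rec}. By \eqref{old1} the first two terms are $O(\ep_k\lambda^{-1/2})$. The last is
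\[
\lesssim\ep_k\lambda^{-\frac16+}\nu^{-1/2}\bigl(1+T^{1/2}\nu^{-j/8}\bigr).
\]
If $\eta$ is small in terms of $j$, this gives \eqref{ind} for $j+1$. Taking $j\ge4A$, we obtain \eqref{Xbound} with $\gamma=1/2$, for every $A$.

\emph{Gaining regularity:} Suppose that \eqref{Xbound} holds for some $\gamma>0$ and every $A$. Given $A$, take $T=\lambda^A$ and $T'=\lambda^{A'}$, where $A'\ge A$ is supplied by \eqref{old2} with $K=k$. Then \eqref{rec} yields
\[
X_\lambda(\lambda^A)\lesssim\ep_k\bigl(\lambda^{\frac5{12}-k+}+\lambda^{-\frac16-(1-\eta)\gamma+}\bigr).
\]
Thus \eqref{Xbound} holds, again for every $A$, with any exponent below $\min(\gamma+\frac16,k-\frac5{12})$. Finitely many such steps prove the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Bounds away from the horizon:} Assume the hypothesis of Lemma \ref{mainest}, and fix $r_1>2M$. Let $\cB$ be any Euclidean ball of radius $(r_1-2M)/2$ centered in $r\ge r_1$. A fixed small multiple of $1_\cB$ is an admissible weight. Choose $k-\frac12<\gamma<k-\frac5{12}$. By \eqref{Xbound} and Bernstein's inequality in $t$,
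\[
\sup_t\|\pa_t^jS_\lambda v(t)\|_{L^2(\cB)}\lesssim\ep_k\lambda^{j+\frac12-\gamma}.
\]
This is summable for $j\le k-1$, and $S_{\le1}v$ is controlled by \eqref{energy}. Hence, uniformly in $\cB$,
\begin{equation}\label{time}
\sup_t\|\pa_t^jv(t)\|_{L^2(\cB)}\lesssim\ep_k,\qquad j\le k-1 .
\end{equation}

Take $k=3$. Once $t$ exceeds a constant depending on $r_1$, we have $v=u$ and $\cH u=\cN-\pa_t^2u$ on $\cB$. Elliptic regularity bounds $u(t)$ by $C\ep$ in $H^2(\frac12\cB)$. Earlier times are covered by the local theory. Thus $|u|\lesssim\ep$ for $r\ge r_1$. Moreover, on unit time intervals all space-time derivatives of $u$ of order at most two are $O(\ep)$ in $L^2(\frac14\cB)$, the mixed ones being controlled by the pure ones.

\emph{Bounds near the horizon:} Take $2M<r_1<r_2$, and let $\beta(r)$ be a cutoff equal to $1$ for $r\le r_1$ and to $0$ for $r\ge r_2$. Rotations commute with $\Box_S$ and $\zeta_*$. By \eqref{cut} and \eqref{trunc}, the functions $\psi=\beta\Omega^\alpha u$ with $|\alpha|\le1$ satisfy
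\[
|\Box_S\psi|\le2|\psi|+\bigl|[\Box_S,\beta]\Omega^\alpha u\bigr| .
\]
The commutator is supported in $r_1\le r\le r_2$, where it has just been estimated. Lemma \ref{red} shows that $\beta u(\tv)$ is $O(\ep)$ in
\[
H^1_rH^1_\omega\cap L^2_rH^2_\omega\subset L^\infty_rH^{3/2}_\omega\subset L^\infty .
\]
We have proved that there is a constant $C_1$, independent of $T_*$, such that
\begin{equation}\label{boot}
T_*=0\ \text{ or }\ \|u^{T_*}\|_{L^\infty(\M)}\le1\qquad\Longrightarrow\qquad\|u^{T_*}\|_{L^\infty(\M)}\le C_1\ep .
\end{equation}

\emph{The continuity argument:} The case $T_*=0$ of \eqref{boot} says that the linear evolution is bounded from $H^3\times H^2$ to $L^\infty(\M)$. As $T_*'\to T_*$, the solutions $u^{T_*'}$ converge to $u^{T_*}$ in $H^3\times H^2$, uniformly for $0\le\tv\le T_*+1$. After that time their difference solves the linear equation. So $\|u^{T_*}\|_{L^\infty(\M)}$ is finite and continuous in $T_*$. If $C_1\ep<1$, it follows from \eqref{boot} that this norm is at most $C_1\ep$ for all $T_*$.

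For small $\ep$ the cutoff of $G$ is then irrelevant, and $u^{T_*}$ solves \eqref{nlkg} for $\tv\le T_*-1$. By local uniqueness, these functions define a unique global solution $u$, and $|u|\le C_1\ep$.

\emph{Higher derivatives:} If the data lie in every $H^k$, then \eqref{time} holds for all $j$, uniformly in $T_*$, and therefore holds for $u$. We apply elliptic regularity to
\[
\cH\pa_t^ju=-\pa_t^{j+2}u-D\pa_t^jF(u).
\]
Induction on $j$ shows that each $\pa_t^ju$ is uniformly bounded in $H^2(\frac12\cB)$. Since $H^2$ is an algebra and $r_1>2M$ is arbitrary, repeating the argument gives uniform local bounds in $H^4$, $H^6$, and so on. This completes the proof. \qed

\end{document}
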